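\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\def\norm#1{\Vert#1\Vert}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\G{{\mathbb G}}
\def\U{{\mathbb U}}
\def\e{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{SUBGROUPS OF GENERIC MONOTHETIC GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monothetic groups, universal abelian Polish group, generic norms,
Urysohn space, existentially closed actions}
\subjclass[2020]{22A05, 54H11, 54E52, 37A15}

\begin{abstract}
Morris and Pestov embedded every separable abelian topological group into a
monothetic group. We show that for metrizable groups almost every monothetic
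group will do. Both the completion of $\Z$ under a generic invariant metric and
the closed group generated by a generic isometry of the Urysohn space are
isomorphic to Shkarin's universal abelian Polish group, and the latter subgroup
is unique up to conjugacy. This answers a question of Melleray and Tsankov.
We also determine which countable abelian groups have a generic completion, and
identify it, confirming an expectation of Doucha.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Morris and Pestov \cite{MP} says that every separable abelian
topological group embeds into a monothetic group, which can be taken metrizable
if the given group is. Gao and Pestov \cite{GP} made the metrizable overgroup
extremely amenable, and Doucha \cite{D1} made the embedding isometric for
bounded metrics. The strongest result so far is due to Codenotti and Lupini
\cite{CL}: Shkarin's group $\G$ \cite{Sh,Ni}, which contains every separable
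metrizable abelian group, is itself monothetic.

Each of these results exhibits a special monothetic group. It turns out that
there is no need to choose one. There are two standard ways of picking a
monothetic group in the sense of Baire category \cite{MT}. One may complete
$\Z$ with respect to a generic norm (that is, invariant metric), or one may take
the closed subgroup generated by a generic element of $\Iso(\U)$, the isometry
group of the Urysohn space. Both lead to $\G$.

\begin{thm}\label{main}
\textup{(a)} The completion of $\Z$ with respect to a generic norm is
isometrically isomorphic to $\G$.

\textup{(b)} There is a closed subgroup $\mathbb A$ of $\Iso(\U)$, topologically
isomorphic to $\G$, such that $\overline{\langle g\rangle}$ is conjugate to
$\mathbb A$ for a generic $g\in\Iso(\U)$.
\end{thm}

\begin{corol}\label{cor}
A generic monothetic group, in either sense, contains every separable
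metrizable abelian group as a topological subgroup.
\end{corol}

Melleray and Tsankov asked in the introduction to \cite{MT} whether a generic
isometry of $\U$ generates one fixed Polish group, and whether that group is
$L^0(\T)$. They showed that it generates an extremely amenable group, and
recently Carroy and Melleray \cite{CM} found an infinite-dimensional torus
inside. Theorem \ref{main} answers the first question positively. The answer
to the second is negative, since $\G$ has no nontrivial unitary representations
\cite{CL}.

One can say exactly which groups may replace $\Z$. Let $\G_N$, $N=0,2,3,\dots$,
be Niemiec's universal normed group of exponent $N$, denoted $\G_\infty(N)$ in
\cite{Ni}. Groups of unbounded exponent are assigned $N=0$, and $\G_0=\G$.

\begin{thm}\label{general}
For a nonzero countable abelian group $\Gamma$ of exponent $N$, the following
are equivalent.
\begin{enumerate}
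\item A comeagre set of norms on $\Gamma$ have isometrically isomorphic
completions.
\item The completion of $\Gamma$ with respect to a generic norm is
isometrically isomorphic to $\G_N$.
\item For each $n\geq1$, the group $n\Gamma$ is trivial or infinite.
\end{enumerate}
If they hold, then for a generic $\pi\in\Hom(\Gamma,\Iso(\U))$ the group
$\overline{\pi(\Gamma)}$ is topologically isomorphic to $\G_N$, and its
conjugacy class in $\Iso(\U)$ depends only on $N$.
\end{thm}

Doucha \cite{D2} proved (1) when $\Gamma\cong\bigoplus_{\mathbb N}\Gamma$, and
expected the groups $\G_N$ to be the only generic completions
\cite[Remark 3.16]{D2}. Assertion (2) was known for
$\bigoplus_{\mathbb N}\mathbb Q/\Z$ \cite{D2} and for
$\bigoplus_{\mathbb N}\Z/N\Z$ \cite{CL}. The general case is recorded as open in
\cite[Section 3]{CL}.

Without metrizability, the Morris--Pestov theorem takes the following form.

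\begin{thm}\label{nonmetr}
\textup{(a)} Every separable abelian topological group $G$ is a closed subgroup
of a monothetic group $H$, locally isomorphic to $G\times\G$, such that $H/G$
is a Polish group independent of $G$.

\textup{(b)} Let $\aleph_0\leq\kappa\leq\mathfrak c$. The group $\G^\kappa$
contains every $\aleph_0$-bounded abelian group of weight $\leq\kappa$, and it
contains a dense copy of every countable abelian group of unbounded exponent.
In particular, $\G^{\mathfrak c}$ is monothetic and contains every separable
abelian topological group.
\end{thm}

The question of Melleray and Tsankov was also posed for the automorphism group
of a standard atomless probability space $(\Omega,m)$. There Solecki \cite{So}
has ruled out $L^0(\T)$. Our conjugacy argument settles this case too, although
it does not identify the group.

\begin{thm}\label{measure}
There is a closed subgroup of $\Aut(\Omega,m)$ to which
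$\overline{\langle T\rangle}$ is conjugate for a generic $T\in\Aut(\Omega,m)$.
\end{thm}

\section{Preliminary results and constructions}

Topological groups and completions are Hausdorff. A \emph{seminorm} on an
abelian group is a symmetric subadditive function $q\geq0$ with $q(0)=0$; it is
a \emph{norm} if it vanishes only at $0$. The seminorms on a countable group
$\Gamma$ form a Polish space $\mathcal N(\Gamma)$ under pointwise convergence.
The norms form a dense $G_\delta$ in it, so the two notions of genericity agree.

We call $q$ \emph{sublinear} if $\lim_nq(na)/n=\inf_nq(na)/n$ is zero for all
$a$. This limit is a seminorm dominated by $q$, so sublinearity passes to
completions. It is a $G_\delta$ condition in $\mathcal N(\Gamma)$, and a dense
one, because seminorms can be truncated.

All actions are by isometries, and $\Iso(X)$ carries the topology of pointwise
convergence. If an abelian group acts on $X$, we put $\norm a_x=d(x,ax)$. This
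is a seminorm, $d(ax,bx)=\norm{a-b}_x$, and
\begin{equation}\label{lip}
\bigl|\norm a_x-\norm a_y\bigr|\leq2D(x,y),\qquad\text{where }
D(x,y)=\inf_bd(x,by).
\end{equation}
An action is \emph{sublinear} if the seminorms $\norm\cdot_x$ are.

Until Section \ref{proofs}, $\Gamma$ is a nonzero countable abelian group of
exponent $N$ satisfying condition (3) of Theorem \ref{general}. Put $R=\Z/N\Z$.
Thus $\Gamma$ is an $R$-module, and $r\Gamma$ is infinite for each nonzero
$r\in R$. We write $e_1,e_2,\dots$ for the basis of $R^\infty=\bigcup_kR^k$, and
$|z|$ for word length in this basis. A \emph{retraction} is a homomorphism
$h\colon\Gamma\oplus R^l\to\Gamma$ that is the identity on $\Gamma$.

\begin{lemma}\label{retr}
Every finite set $E\subset\Gamma\oplus R^l$ is mapped injectively by some
retraction.
\end{lemma}

\begin{proof}
Identify retractions with elements of $\Hom(R^l,\Gamma)$. For $z\neq0$ the map
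$h\mapsto h(z)$ has infinite image. Hence the retractions killing a given
nonzero element of $E-E$ form either the empty set or a coset of a subgroup of
infinite index. By Neumann's lemma \cite{Ne}, finitely many such cosets do not
cover a group.
\end{proof}

The next lemma is a version of one in \cite{D2}.

\begin{lemma}\label{stab}
Let seminorms $p_n$ on $R^k$ converge pointwise to a sublinear seminorm $p$, and
let $\eta>0$. There is $C$ such that, for all large $n$ and all $z\in R^k$,
\[p_n(z)\leq\eta|z|+C\qquad\text{and}\qquad|p_n(z)-p(z)|\leq\eta|z|.\]
\end{lemma}

\begin{proof}
Choose $r\geq1$ and $M$ with $p(re_j)<\eta r/2$ and $p(e_j)<M$ for all $j$. For
large $n$ the same holds for $p_n$, so both $p(z)$ and $p_n(z)$ are at most
$\eta|z|/2+krM$. This gives the first inequality, and the second for
$|z|\geq2krM/\eta$. Only finitely many $z$ remain.
\end{proof}

We shall build actions by a construction of Graev type. Let $K$ be an abelian
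group and $V$ a set. Suppose that some triples $(x,y,a)\in V\times V\times K$,
called \emph{edges} from $x$ to $y$ with \emph{label} $a$, are given
nonnegative weights. Parallel edges are allowed, and an edge may be traversed
backwards, as $(y,x,-a)$, at the same weight. The label and the length of a path
are the sums of the labels and of the weights of its edges. Assume that any two
vertices are joined by paths with every label, and let $\sigma(x,y,a)$ be the
infimum of the lengths of the paths from $x$ to $y$ with label $a$. Then
$\sigma(x,y,b-a)$ is a $K$-invariant pseudometric between the points $(a,x)$ and
$(b,y)$ of $K\times V$. Its metric quotient $Y$ is the \emph{path space}.
Writing $x$ for the class of $(0,x)$, we have $d(x,ay)=\sigma(x,y,a)$.

If a subgroup $\Gamma\leq K$ acts on a metric space $X\subset V$, the
\emph{native edges} of $X$ are the triples $(x,y,\gamma)\in X\times
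X\times\Gamma$ with weights $d(x,\gamma y)$. Consecutive native edges can be
merged without increasing the length. Suppose that all native edges are
present, and that no path with ends in $X$ and label in $\Gamma$ is shorter than
the corresponding native edge. Then $X$, with its original metric and action, is
a $\Gamma$-invariant subspace of $Y$.

The idea of the following approximation goes back to \cite{CV} and \cite{D2}.

\begin{lemma}\label{approx}
Let $B=\Gamma\oplus R^l$ act on $Y$, and let $\emptyset\neq T\subset Y$ and
$\Phi\subset B$ be finite. For each small enough $\e>0$ there is a finite
$E\subset B$ with the following property. If a retraction $h$ is injective on
$E$, then $\Gamma$ acts with bounded orbits on a countable metric space $Z$
containing $T$ isometrically, and
\[d_Z(y,h(b)y')=d_Y(y,by')+\e\qquad(y,y'\in T,\ b\in\Phi\setminus\{0\}).\]
In particular, if $\tilde q$ is a seminorm on $B$, one obtains a seminorm $q'$
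on $\Gamma$ with $q'(hb)=\tilde q(b)+\e$ for $b\in\Phi\setminus\{0\}$.
\end{lemma}

\begin{proof}
Assume that $0\in\Phi=-\Phi$ and that distinct points of $T$ are at least $\e$
apart. Put $w(y,y',b)=d_Y(y,by')+\e$ for $b\neq0$, and $w(y,y',0)=d_Y(y,y')$.
Then $w(y,y'',b+b')\leq w(y,y',b)+w(y',y'',b')$. Let $M\geq\e$ bound $w$ on
$T\times T\times\Phi$, and let $E$ consist of the sums of at most $M/\e$
elements of $\Phi$.

Let $Z$ be the path space on $T$, with labels in $\Gamma$, given by the edges
$(y,y',hb)$ of weight $w(y,y',b)$ for $b\in\Phi$, together with all triples
$(y,y',\gamma)$ at weight $M$. Suppose that $b\in\Phi$ and that a path from $y$
to $y'$ with label $hb$ is shorter than $w(y,y',b)$. It uses only edges of the
first kind. After the trivial loops are deleted, there are fewer than $M/\e$ of
them, with labels $hb_i$, say. Injectivity on $E$ gives $\sum b_i=b$, which
contradicts the triangle inequality for $w$. So $d_Z(y,h(b)y')=w(y,y',b)$.

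For the last assertion, let $B$ act on the metric quotient of $(B,\tilde q)$ and
take $T=\{0\}$.
\end{proof}

Finally, we recall Uspenskij's construction \cite{U}. Combined with the
homogeneity of $\U$, it gives the following.

\begin{thm}[Uspenskij]\label{usp}
Let a countable group act on a separable metric space $Z$, and let $T\subset Z$
be finite. Every isometric embedding $T\to\U$ extends to an isometric embedding
$Z\to\U$ that is equivariant for some action of the group on $\U$. \qed
\end{thm}

\section{Niemiec's criterion}

We need two facts about $\G_N$.

\begin{thm}[Niemiec]\label{niem}
\textup{(a)} The normed group $\G_N$ is complete and separable. It contains
isometrically every separable sublinear normed abelian group $G$ with $NG=0$.

\textup{(b)} Let $G$ be a complete separable sublinear normed abelian group with
$NG=0$ and with dense torsion subgroup. Suppose that for every finite normed
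group $H$ with $NH=0$, every $K\leq H$, every isometric homomorphism
$\varphi\colon K\to G$ and every $\e>0$, there is an isometric homomorphism
$H\to G$ within $\e$ of $\varphi$ on $K$. Then $G$ is isometrically isomorphic
to $\G_N$. \qed
\end{thm}

Part (a) is in \cite[Theorems 1.1 and 1.2]{Ni}. Part (b) comes from
\cite[Proposition 3.10(C)]{Ni}, which is also restated in \cite{CL}. That
proposition identifies the completion of a \emph{countable} group with the above
properties, when all norms involved take values in a countable dense
subsemigroup of $[0,\infty)$ containing $0$. To apply it, start from a countable
dense set of torsion elements of $G$. Then repeat the following step countably
often: enlarge the semigroup to contain the norms that occur, and enlarge the
subgroup to contain solutions of the countably many extension problems so
defined.

The following notion is borrowed from model theory, as is the proof of Lemma
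\ref{force}, which is Robinson's forcing argument (see \cite{Ho}).

\begin{defin}
A seminorm $q$ on $\Gamma$ is \emph{existentially closed} (e.c.) if, for every
seminorm $\tilde q$ on a group $B=\Gamma\oplus R^l$ extending $q$, every finite
$\Phi\subset B$ and every $\e>0$, there is a retraction $h$ with
$|q(hb)-\tilde q(b)|<\e$ for all $b\in\Phi$.
\end{defin}

\begin{lemma}\label{force}
Let $\mathcal Q\subset\mathcal N(\Gamma)$ be closed and nonempty. Suppose that
for all $q\in\mathcal Q$ and all $\tilde q,\Phi,\e$ as above, there are
$q'\in\mathcal Q$ and a retraction $h$ with $|q'(hb)-\tilde q(b)|<\e$ on $\Phi$.
Then a generic $q\in\mathcal Q$ is e.c.
\end{lemma}

\begin{proof}
Given $l$, $\Phi$ and rational open intervals $I_b$, $b\in\Phi$, let $O$ be the
set of $q\in\mathcal Q$ such that some retraction $h$ satisfies $q(hb)\in I_b$
for all $b\in\Phi$. These are countably many open sets, so a generic $q$ lies on
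the boundary of none. Suppose that an extension $\tilde q$ of $q$ satisfies
$\tilde q(b)\in I_b$ for all $b\in\Phi$. Applying the hypothesis with arbitrary
finite subsets of $\Gamma$ added to $\Phi$, we see that $q\in\overline O$. Hence
$q\in O$.
\end{proof}

\begin{prop}\label{ecnorm}
If $q$ is e.c. and sublinear, then the completion $G$ of $(\Gamma,q)$ is
isometrically isomorphic to $\G_N$.
\end{prop}

\begin{proof}
Let $H$ be a finite normed group. Let $k\leq l$, and let $g\colon R^l\to H$ and
$v\colon R^k\to\Gamma$ be homomorphisms such that
\begin{equation}\label{near}
\bigl|q(vz)-\norm{gz}\bigr|\leq\e|z|\qquad(z\in R^k).
\end{equation}
We claim that there is a homomorphism $\bar v\colon R^l\to G$ with
$q(\bar vz)=\norm{gz}$ for all $z$, and $q(\bar ve_j-ve_j)\leq4\e$ for $j\leq k$.

Define a seminorm on $\Gamma\oplus R^l$ by
\[\tilde q(\gamma,w)=\inf_{z\in R^k}
\bigl(q(\gamma-vz)+\norm{g(w+z)}+\e|z|\bigr).\]
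By (\ref{near}), $\tilde q(\gamma,0)=q(\gamma)$ and $\tilde q(0,w)=\norm{gw}$.
Also $\tilde q(ve_j,-e_j)\leq\e$ for $j\leq k$. Since $q$ is e.c., Lemma
\ref{stab} yields $v_1\colon R^l\to\Gamma$ that satisfies (\ref{near}) on $R^l$
with $\e/2$ in place of $\e$, and has $q(v_1e_j-ve_j)<2\e$ for $j\leq k$.
Repeat this with $k=l$, halving $\e$ each time. The resulting homomorphisms
converge to the required $\bar v$.

We now check the hypotheses of Theorem \ref{niem}(b). Given $K\leq H$ and
$\varphi$, let $ge_1,\dots,ge_k$ list $K$ and let $ge_1,\dots,ge_l$ list $H$.
Choose $ve_j\in\Gamma$ within $\e$ of $\varphi(ge_j)$ for $j\leq k$. Then
(\ref{near}) holds, and $\bar v$ induces an isometric homomorphism $H\to G$
within $5\e$ of $\varphi$ on $K$.

Density of torsion needs proof only for $N=0$. Given $\gamma\in\Gamma$ and
$\e>0$, choose $n\geq1$ with $q(n\gamma)\leq\e n$. Put a norm on $H=\Z/n\Z$ by
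\[\norm{z+n\Z}=\inf\{q(z'\gamma)+\e|z'|\colon z'\in z+n\Z\}.\]
For $z'\in z+n\Z$ we have $q(z\gamma)\leq q(z'\gamma)+\e|z'|+\e|z|$. Hence
(\ref{near}) holds for $vz=z\gamma$ and the quotient map $g\colon\Z\to H$. Now
$\bar v(1)$ has finite order and lies within $4\e$ of $\gamma$.
\end{proof}

\section{The main construction}

Let $\Gamma$ act on a complete separable metric space $X$. An \emph{extension}
of this action is an action of some $B=\Gamma\oplus R^l$ on a metric space $Y$
that contains $X$ as a $\Gamma$-invariant subspace.

\begin{defin}
The action is \emph{e.c.} if for every extension, all finite $T\subset Y$ and
$\Phi\subset B$, and every $\e>0$, there are a retraction $h$ and a map
$f\colon T\to X$, fixing $T\cap X$ pointwise, such that
\[|d(fy,h(b)fy')-d(y,by')|<\e\qquad(y,y'\in T,\ b\in\Phi).\]
\end{defin}

\begin{lemma}\label{genact}
A generic $\pi\in\Hom(\Gamma,\Iso(\U))$ is e.c. and sublinear.
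\end{lemma}

\begin{proof}
Fix a countable dense set $\U_0\subset\U$. Consider a finite system of
conditions $d(\xi,b\xi')\in I$, where $b\in\Gamma\oplus R^l$, $I$ is a rational
open interval, and each of $\xi,\xi'$ is an unknown or a point of $\U_0$. Let
$O$ be the set of those $\pi$ for which the system has a solution in $\U$ after
every $b$ is replaced by $hb$, for some retraction $h$. These are countably many
open sets, so a generic $\pi$ lies on the boundary of none.

Suppose that the system has a solution in an extension $Y$ of $\pi$. Let
$S\subset\U$ and $\Psi\subset\Gamma$ be finite. Let $T$ consist of the solution,
the points of $\U_0$ occurring in the system, and $S\cup\pi(\Psi)S$. Let $\Phi$
consist of $\Psi$ and the labels occurring in the system. Apply Lemmas
\ref{retr} and \ref{approx} with a small $\e$, and then Theorem \ref{usp} to the
inclusion of $T\cap\U$ in $\U$. This gives $\pi'\in O$ with bounded orbits and
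with $d(\pi(\gamma)s,\pi'(\gamma)s)\leq\e$ for $\gamma\in\Psi$, $s\in S$. Thus
$\pi\in\overline O$, and so $\pi\in O$ if $\pi$ is generic. Approximating the
points of $T\cap\U$ in the definition by points of $\U_0$, we conclude that a
generic $\pi$ is e.c.

For the empty system the same argument shows that actions with bounded orbits
are dense. Sublinearity is a $G_\delta$ condition.
\end{proof}

For the rest of this section, fix an e.c. sublinear action of $\Gamma$ on $X$,
and let $A$ be the closure of the image of $\Gamma$ in $\Iso(X)$. We shall trap
the topology of $A$ between two seminorms, leaving enough room between them for
an e.c. one.

First note that $\sup_x\norm\gamma_x=\infty$ for every $\gamma\neq0$. Indeed,
give $\Gamma\cup\{*\}$ the discrete metric multiplied by a large constant, and
let $\Gamma$ act on it by translations, fixing $*$. Then
$X\times(\Gamma\cup\{*\})$, with the sum metric and the diagonal action, is an
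extension of $X=X\times\{*\}$ in which $\gamma$ moves some points far.

It follows that the action is faithful and, by (\ref{lip}), that the separable
pseudometric space $(X,D)$ is unbounded. Choose a $D$-dense sequence
$x_1,x_2,\dots$ with $D(x_i,x_j)>0$ for $i\neq j$, and put
$p_i=\norm\cdot_{x_i}$. By (\ref{lip}), the $p_i$ determine the topology that
$A$ induces on $\Gamma$. Choose an increasing sequence
$C_i\geq2^i(1+d(x_1,x_i))$. Then choose $c_n\geq1$ recursively so that
\begin{equation}\label{const}
c_nC_n\geq1+\sum_{i<n}c_iC_i,\qquad c_nD(x_n,x_j)\geq1\quad(j<n).
\end{equation}
Define functions on $\Gamma$ by
\[P_n=\sum_{i\leq n}c_ip_i,\qquad q_-=\sup_i\frac{p_i}{C_i},\qquad
q_+=\inf_{n\geq1}\,(2^{-n}+P_n).\]
Since the $P_n$ increase with $n$, the function $q_+$ is a seminorm. For $i>n$,
(\ref{lip}) gives $p_i/C_i\leq p_1/C_1+2^{-n}$. Hence for every $n\geq1$
\begin{equation}\label{tails}
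q_-\leq2^{-n}+\max_{i\leq n}\frac{p_i}{C_i},\qquad
q_+\geq\min_{r\leq n}\,(2^{-r}+P_r)-2^{-n}.
\end{equation}
In particular $q_-$ is a seminorm and $q_-\leq q_+$. Let
\[\mathcal Q=\{q\in\mathcal N(\Gamma)\colon q_-\leq q\leq q_+\}.\]

\begin{lemma}\label{sand}
Every $q\in\mathcal Q$ is sublinear, and the completion of $(\Gamma,q)$ is
topologically isomorphic to $A$.
\end{lemma}

\begin{proof}
We have $p_i\leq C_iq$ and $q\leq2^{-n}+P_n$. So $q$ is sublinear and induces
the same topology on $\Gamma$ as $A$ does. The abelian Polish group $A$ is
complete.
\end{proof}

The key point is that these inequalities can be kept when $q$ is extended in an
arbitrary way.

\begin{lemma}\label{key}
Let $q\in\mathcal Q$, and let $\tilde q$ be a seminorm on $B=\Gamma\oplus R^l$
extending $q$. There is an extension of the action to $B$ in which the seminorms
$\tilde p_i=\norm\cdot_{x_i}$ and $\tilde P_n=\sum_{i\leq n}c_i\tilde p_i$ on
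$B$ satisfy
\[\tilde p_i\leq C_i\tilde q,\qquad\tilde q\leq2^{-n}+\tilde P_n
\qquad(i,n\geq1).\]
\end{lemma}

\begin{proof}
Let $Y$ be the path space on $X$, with labels in $B$, given by the native edges
and the \emph{new loops} $(x_i,x_i,b)$ of weight $C_i\tilde q(b)$, for $i\geq1$
and $b\in B$.

Take a path with label in $\Gamma$ that uses new loops, and let $j$ be the least
index at which it uses one. The labels of its new loops add up to some
$\gamma\in\Gamma$, and their total weight is at least
$C_jq(\gamma)\geq p_j(\gamma)$. So all of them can be replaced by the native
loop $(x_j,x_j,\gamma)$ without increasing the length. Thus $Y$ is an extension
of $X$. Clearly $\tilde p_i\leq C_i\tilde q$.

We prove the other inequality by induction on $n$, with $\tilde P_0=0$. It is
enough to show that if a closed path at $x_n$ has label $b$ and length $L$, then
\begin{equation}\label{goal}
\tilde q(b)\leq2^{-n}+\tilde P_{n-1}(b)+c_nL.
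\end{equation}
If the path uses a new loop at some $x_j$ with $j<n$, then $L\geq D(x_n,x_j)$.
So $c_nL\geq1$, and (\ref{goal}) follows from the inductive hypothesis.

Otherwise let $\gamma$ be the total label of the native edges, and put
$t=\tilde q(b-\gamma)$. Then $L\geq p_n(\gamma)+C_nt$, while
$p_i(\gamma)=\tilde p_i(\gamma)\leq\tilde p_i(b)+C_it$ for $i<n$. Therefore
\begin{align*}
\tilde q(b)\leq q(\gamma)+t&\leq2^{-n}+P_n(\gamma)+t\\
&\leq2^{-n}+\tilde P_{n-1}(b)+c_np_n(\gamma)
+\Bigl(1+\sum_{i<n}c_iC_i\Bigr)t,
\end{align*}
and (\ref{goal}) follows from (\ref{const}).
\end{proof}

\begin{lemma}\label{genQ}
A generic $q\in\mathcal Q$ is e.c.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{force}. Let $q$ and $\tilde q$ be as in
Lemma \ref{key}, let $\Phi=-\Phi\subset B$ be finite, and let $\e>0$. Let $M$
bound $\tilde q$ on $\Phi$, and let $E$ consist of the sums of at most $M/\e+1$
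elements of $\Phi$. Fix $n$ with $2^{-n}<\e$. Since the action is e.c., there is
a retraction $h$ with
\[\sum_{i\leq n}c_i|p_i(hb)-\tilde p_i(b)|<\e\qquad(b\in E).\]
By (\ref{tails}) and Lemma \ref{key},
\begin{equation}\label{both}
q_-(hb)\leq\tilde q(b)+2\e,\qquad q_+(hb)\geq\tilde q(b)-2\e\qquad(b\in E).
\end{equation}
Define a seminorm on $\Gamma$ by
\[q'(\gamma)=\inf\Bigl\{q_+\Bigl(\gamma-\sum_{i=1}^rhb_i\Bigr)
+\sum_{i=1}^r\bigl(\tilde q(b_i)+2\e\bigr)\colon r\geq0,\ b_i\in\Phi\Bigr\}.\]
Then $q'\leq q_+$, and $q'\geq q_-$ by (\ref{both}). So $q'\in\mathcal Q$.

Let $b\in\Phi$. Clearly $q'(hb)\leq\tilde q(b)+2\e$. In the infimum defining
$q'(hb)$, a term with $r>M/\e$ is at least $M\geq\tilde q(b)$. For any other
term $b-\sum b_i\in E$, so by (\ref{both}) the term is at least
\[\tilde q\Bigl(b-\sum b_i\Bigr)-2\e+\sum\tilde q(b_i)\geq\tilde q(b)-2\e.\]
Thus $|q'(hb)-\tilde q(b)|\leq2\e$.
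\end{proof}

Lemmas \ref{sand} and \ref{genQ} and Proposition \ref{ecnorm} now give the
following.

\begin{prop}\label{ident}
For every e.c. sublinear action of $\Gamma$ on $X$, the closure of the image of
$\Gamma$ in $\Iso(X)$ is topologically isomorphic to $\G_N$. \qed
\end{prop}

\section{Conjugacy}

Let $\Gamma'$ be a second group satisfying our standing assumptions, with the
same $N$. Let $\Gamma$ and $\Gamma'$ act on complete separable metric spaces $X$
and $X'$, and let $A$ and $A'$ be the closures of their images.

A \emph{marking} $\mu=(u,x)$ of $(\Gamma,X)$ consists of a homomorphism
$u\colon R^\infty\to\Gamma$ and a sequence $(x_s)_{s\geq1}$ in $X$. Its $s$-th
\emph{coordinate} is $(ue_s,x_s)$, and its \emph{type} is the function
$(s,t,z)\mapsto d(x_s,u(z)x_t)$. It is \emph{full} if $u$ is onto and $(x_s)$ is
dense. A marking $(v,y)$ of the same action is \emph{$(k,\e)$-close} to $\mu$ if
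$d(x_s,y_s)<\e$ and $\norm{ue_j-ve_j}_{x_s}<\e$ for $j,s\leq k$.

A marking $\mu'=(u',x')$ of $(\Gamma',X')$ is \emph{$(k,\e)$-linked} to $\mu$ if
$\Gamma\oplus\Gamma'$ acts on a metric space $Y$ that contains $X$ as a
$\Gamma$-invariant subspace and $X'$ as a $\Gamma'$-invariant subspace, in such
a way that
\[d(x_s,x'_s)<\e,\quad\norm{ue_j-u'e_j}_{x_s}<\e,\quad
\norm{ue_j-u'e_j}_{x'_s}<\e\qquad(j,s\leq k).\]
Any two markings are $(0,\e)$-linked, through $Y=X\times X'$.

We first record an approximate back-and-forth argument of the kind used for the
Gurarij space in \cite{KS}.

\begin{lemma}\label{bf}
For $k\geq0$, let $\mathcal L_k$ be a set of $(k,2^{-k})$-linked pairs
$(\mu,\mu')$, membership in which depends only on the first $k$ coordinates.
Suppose that $\mathcal L_0\neq\emptyset$, and that the following holds, together
with its mirror image:
\begin{quote}
if $(\mu,\mu')\in\mathcal L_k$ and $\mu$ is full, then
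$(\mu,\nu')\in\mathcal L_{k+1}$ for some $\nu'$ that is $(k,2^{-k})$-close to
$\mu'$.
\end{quote}
Then $\theta A\theta^{-1}=A'$ for some isometry $\theta$ of $X$ onto $X'$.
\end{lemma}

\begin{proof}
We construct pairs $(\mu_n,\mu'_n)\in\mathcal L_n$. For even $n$, obtain
$\mu_{n+1}$ from $\mu_n$ by keeping the first $n$ coordinates, prescribing the
next one, and choosing the rest to make the marking full. The hypothesis then
provides $\mu'_{n+1}$. For odd $n$, exchange the roles. Arrange that each
element of $\Gamma$ and each point of a countable dense subset of $X$ is
prescribed infinitely often, and likewise for $\Gamma'$ and $X'$.

Write $\mu_n=(u_n,(x_{n,s})_s)$. As $\mu_{n+1}$ is $(n,2^{-n})$-close to
$\mu_n$, the points $x_{n,s}$ converge to some $\bar x_s$, with
$d(x_{n,s},\bar x_s)\leq2^{1-n}$ for $n\geq s$. So the $\bar x_s$ are dense in
$X$. By (\ref{lip}),
\[\norm{u_{n+1}e_j-u_ne_j}_{\bar x_s}\leq5\cdot2^{-n}\qquad(j,s\leq n).\]
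Hence the isometries $u_ne_j$ and their inverses converge pointwise, and $u_n$
converges to a homomorphism $\bar u\colon R^\infty\to A$. If $\gamma$ was
prescribed as $u_{n+1}e_{n+1}$, then
$\norm{\bar ue_{n+1}-\gamma}_{\bar x_s}\leq5\cdot2^{-n}$ for $s\leq n+1$. So
$\bar u$ has dense image. The same applies on the other side.

Since $\mu_n$ and $\mu_n'$ are linked, their types at $(s,t,z)$ differ by at
most $(2+|z|)2^{-n}$ for large $n$. Therefore
$d(\bar x_s,\bar u(z)\bar x_t)=d(\bar x'_s,\bar u'(z)\bar x'_t)$ for all
$s,t,z$. The map $\bar x_s\mapsto\bar x'_s$ thus extends to an isometry $\theta$
of $X$ onto $X'$ with $\theta\bar u(z)=\bar u'(z)\theta$.
\end{proof}

Actions of abelian groups cannot always be amalgamated: an isometry that fixes
$x$ and moves $y$ commutes with no isometry taking $x$ to $y$. The following
quantities account for all such obstructions. Fix $k\geq1$. For a list
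$P=((s_1,t_1),\dots,(s_\ell,t_\ell))$ of $\ell\geq1$ pairs of indices $\leq k$,
and for $z\in R^k$, put
\[Q^\mu(P,z)=\inf\Bigl\{\sum_{i=1}^\ell d(x_{s_i},\gamma_ix_{t_i})\colon
\gamma_i\in\Gamma,\ \sum_{i=1}^\ell\gamma_i=uz\Bigr\}.\]

\begin{lemma}\label{glue}
Let $\eta>0$. If $|Q^\mu(P,z)-Q^{\mu'}(P,z)|\leq2\eta\ell$ whenever $P$ has
length $\ell$ and $|z|\leq2\ell$, then $\mu$ and $\mu'$ are $(k,3\eta)$-linked.
\end{lemma}

\begin{proof}
Form the path space on $X\sqcup X'$, with labels in $\Gamma\oplus\Gamma'$, from
the native edges of $X$ and $X'$ and the \emph{bridges} $(x_s,x'_s,ue-u'e)$ of
weight $\eta$, where $s\leq k$ and $e\in\{0,\pm e_1,\dots,\pm e_k\}$.

Take a path with ends in $X$ and label in $\Gamma$ that makes $\ell\geq1$
excursions into $X'$. We may assume that the $i$-th excursion consists of a
bridge, one native edge $(x'_{s_i},x'_{t_i},\gamma'_i)$, and another bridge. The
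labels of the $2\ell$ bridges add up to $uz-u'z$ for some $z\in R^k$ with
$|z|\leq2\ell$. The total label has zero $\Gamma'$-component, so
$\sum\gamma'_i=u'z$. Together, the excursions thus have label $uz$ and length at
least
\[2\eta\ell+Q^{\mu'}(P,z)\geq Q^\mu(P,z),\qquad P=((s_i,t_i))_{i\leq\ell}.\]
So they can be replaced by native edges $(x_{s_i},x_{t_i},\gamma_i)$ with
$\sum\gamma_i=uz$, at an arbitrarily small extra cost. It follows that $X$
embeds in the path space, and so does $X'$ by symmetry. The bridges give
$d(x_s,x'_s)\leq\eta$, and they show that $ue_j-u'e_j$ moves $x_s$ and $x'_s$ by
at most $2\eta$.
\end{proof}

\begin{lemma}\label{isol}
Let $(\Gamma,X)$ be e.c. and sublinear, and let $\mu$ be full. Let
$\mu_n=(u_n,(x_{n,s})_s)$ be markings of $(\Gamma',X')$ whose types converge
pointwise to the type of $\mu$. Then for any $k\geq1$ and $\eta>0$, the markings
$\mu$ and $\mu_n$ are $(k,3\eta)$-linked for all large $n$.
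\end{lemma}

\begin{proof}
We first show that $Q^{\mu_n}(P,z)\to Q^\mu(P,z)$ for fixed $P$ and $z$. Since
$u$ is onto, any decomposition $uz=\sum\gamma_i$ lifts to a decomposition
$z=\sum a_i$ with $ua_i=\gamma_i$. Using the elements $u_na_i$, we get
$\limsup Q^{\mu_n}(P,z)\leq Q^\mu(P,z)$.

Now suppose that $Q^{\mu_n}(P,z)<r$ along a subsequence, as witnessed by
$\gamma_{n,1},\dots,\gamma_{n,\ell}\in\Gamma'$. Extend $u_n$ to
$K=R^\infty\oplus R^{\ell-1}$ by sending the new basis vectors
$b_1,\dots,b_{\ell-1}$ to $\gamma_{n,1},\dots,\gamma_{n,\ell-1}$. Put
$b_\ell=z-\sum_{i<\ell}b_i$. The numbers $\norm{\gamma_{n,i}}_{x_{n,1}}$ are
bounded. So along a further subsequence $d(x_{n,s},u_n(b)x_{n,t})$ converges to
some $\tau(s,t,b)$ for all $s,t\geq1$ and $b\in K$.

Use $\tau$ as edge weights on the set of positive integers, and complete the
path space. As $\tau$ satisfies the triangle inequality, we obtain an action of
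$K$ on a complete space $Y$, and points $y_s$ whose orbits have dense union,
with $d(y_s,by_t)=\tau(s,t,b)$. The kernel of $u$ fixes each $y_s$, so it acts
trivially, $K$ being abelian. Since $\mu$ is full, $x_s\mapsto y_s$ extends to a
$\Gamma$-equivariant isometric embedding $X\to Y$. Thus the action of
$\Gamma\oplus R^{\ell-1}$ on $Y$ is an extension of $(\Gamma,X)$. In it
$\sum b_i=uz$ and $\sum d(x_{s_i},b_ix_{t_i})\leq r$. As $(\Gamma,X)$ is e.c.,
$Q^\mu(P,z)\leq r$. This proves the convergence.

Next we treat long lists. Write $D_{st}=D(x_s,x_t)$. For the list
$P=((s,t),(t,s))$ we have $Q^\mu(P,0)=2D_{st}$, so $D(x_{n,s},x_{n,t})\to
D_{st}$. Hence for all large $n$, and all $P$ and $z$,
\[Q^{\mu_n}(P,z)\geq\sum_iD_{s_it_i}-\eta\ell.\]
For $s,t\leq k$ choose $a_{st}\in R^\infty$ with
$d(x_s,u(a_{st})x_t)<D_{st}+\eta/4$. The same inequalities hold for $\mu_n$ when
$n$ is large. If $|z|\leq2\ell$, then $b=z-\sum_ia_{s_it_i}$ lies in a fixed
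$R^{k'}$, and $|b|$ is at most a fixed multiple of $\ell$. By Lemma \ref{stab}
there is $C$, independent of $P$ and $z$, such that
$\norm{u_nb}_{x_{n,t}}\leq\eta\ell/4+C$ for all $t\leq k$ and all large $n$. Use
the elements $u_na_{s_it_i}$ in the definition of $Q^{\mu_n}$, with $u_nb$ added
to the last one. This gives
\[Q^{\mu_n}(P,z)\leq\sum_iD_{s_it_i}+\eta\ell/2+C.\]
Both estimates also hold for $\mu$, after enlarging $C$. So for large $n$ the
hypothesis of Lemma \ref{glue} holds whenever $\ell\geq2C/\eta$. Only finitely
many pairs $(P,z)$ remain, and the first part of the proof covers them.
\end{proof}

\begin{prop}\label{conj}
If both actions are e.c. and sublinear, then $\theta A\theta^{-1}=A'$ for some
isometry $\theta$ of $X$ onto $X'$.
\end{prop}

\begin{proof}
We apply Lemma \ref{bf} to the sets $\mathcal L_k$ of all $(k,2^{-k})$-linked
pairs. Let $(\mu,\mu')\in\mathcal L_k$ be linked through $Y$, with $\mu$ full.
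For $n\geq k$, let $R^n$ act on $Y$ through $u$. This makes $Y$ an extension of
$(\Gamma',X')$. Apply the definition of an e.c. action with $\e=1/n$, with
$T=\{x_1,\dots,x_n,x'_1,\dots,x'_k\}$, and with $\Phi$ consisting of the
$z\in R^n$ with $|z|\leq n$ and the elements $e_j-u'e_j$, $j\leq k$. Let $h_n$
and $f_n$ be the resulting maps, and let $\nu'_n$ be any marking whose first $n$
coordinates are $(h_ne_s,f_nx_s)$.

The types of $\nu'_n$ converge to the type of $\mu$. The inequalities defining
the link are strict, so $\nu'_n$ is $(k,2^{-k})$-close to $\mu'$ for large $n$.
By Lemma \ref{isol}, $(\mu,\nu'_n)\in\mathcal L_{k+1}$ for large $n$. The mirror
image is proved in the same way.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection*{Proof of Theorem \ref{general}}
Assume (3). By Lemmas \ref{retr} and \ref{approx}, Lemma \ref{force} applies to
$\mathcal Q=\mathcal N(\Gamma)$. So a generic norm is e.c. and sublinear, and
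(2) follows from Proposition \ref{ecnorm}. The assertions about $\Iso(\U)$
follow from Lemma \ref{genact} and Propositions \ref{ident} and \ref{conj}.
Clearly (2) implies (1).

Suppose that $n\Gamma$ is finite and nonzero. If $G$ is the completion of
$\Gamma$ under a norm $q$, then $nG=n\Gamma$. So $\max\{q(a)\colon a\in
n\Gamma\}$ is an isometric invariant of $G$. It depends continuously on $q$, and
it grows when a small multiple of the discrete norm is added to $q$. Its level
sets are therefore nowhere dense, and (1) fails. \qed

\subsection*{Proof of Theorem \ref{main} and Corollary \ref{cor}}
Take $\Gamma=\Z$ in Theorem \ref{general}. Every separable metrizable abelian
group has a bounded compatible norm, and so embeds into $\G$ by Theorem
\ref{niem}(a). \qed

\subsection*{Proof of Theorem \ref{nonmetr}}
(a) As in \cite{MP}, we factor a product by a discrete subgroup. By Theorem
\ref{niem}(a), the monothetic group $\G$ contains a discrete, hence closed, free
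abelian subgroup $L$ of countably infinite rank. Choose a homomorphism
$\varphi\colon L\to G$ with dense image, and put
\[\Delta=\{(\varphi a,-a)\colon a\in L\},\qquad H=(G\times\G)/\Delta.\]
The subgroup $\Delta$ is closed and discrete, so $H$ is locally isomorphic to
$G\times\G$. The closed subgroup $G\times L$ is the topological direct sum of
$G\times\{0\}$ and $\Delta$. Hence $G$ embeds into $H$ as a closed subgroup, and
$H/G\cong\G/L$. The image of $\G$ in $H$ contains $\varphi(L)$. Its closure thus
contains $G$ and is all of $H$. So $H$ is monothetic.

(b) The topology of an $\aleph_0$-bounded abelian group of weight $\leq\kappa$ is
given by $\kappa$ bounded seminorms, and the associated normed groups are
separable. So the group embeds into $\G^\kappa$. Separable groups are
$\aleph_0$-bounded and have weight $\leq\mathfrak c$.

Let $\Gamma$ have unbounded exponent, let $\gamma_1,\dots,\gamma_n\in\Gamma$, and
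let $\e>0$. Consider the open set of $(q_1,\dots,q_n)\in\mathcal N(\Gamma)^n$ for
which some $\gamma\in\Gamma$ satisfies $q_i(\gamma-\gamma_i)<\e$ for all $i$. It
is dense. To see this, extend any given $q_i$ to $\Gamma\oplus\Z$ by
$\tilde q_i(\gamma,r)=q_i(\gamma+r\gamma_i)$, apply Lemma \ref{approx} to all the
$\tilde q_i$ with a common retraction $h$, and take $\gamma=h(0,1)$.

The space $\mathcal N(\Gamma)$ is perfect. By the Kuratowski--Mycielski theorem
\cite[19.1]{Ke}, there is a Cantor set of norms, each with completion $\G$, such
that every tuple of distinct members lies in all the above open sets (with
rational $\e$). Then $\Gamma$ is dense in the product of any $\kappa$ of these
completions. \qed

\subsection*{Proof of Theorem \ref{measure}}
Let $X$ be the measure algebra of $\Omega$, with the metric
$m(B\mathbin\triangle B')$. An isometry of $X$ onto itself that fixes
$\emptyset$ preserves measure and inclusion. So $\Aut(\Omega,m)$ is the
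stabilizer of $\emptyset$ in $\Iso(X)$. A generic $T$ has the following two
properties.

(A) For any finitely many sets, any finite $J\subset\Z$ and any $\delta>0$, there
are $n\geq1$ and a measurable $f\colon\Omega\to\Z/n\Z$ such that each of the sets
is within $\delta$ of a set of the form $f^{-1}(C)$, and
\begin{equation}\label{cyc}
m\{f\circ T^a\neq f+a\}<\delta\qquad(a\in J\cup\{0,\dots,n-1\}).
\end{equation}

(B) Let $\tilde T$ be an extension of $T$ on a standard probability space
$\tilde\Omega$, and let $S$ be an automorphism commuting with $\tilde T$. Let
$\phi$ on $\Omega$ and $f$ on $\tilde\Omega$ be finite-valued measurable
functions, and let $\Phi\subset\Z^2$ be finite. Then the distribution of
$((\phi,f)\circ\tilde T^aS^b)_{(a,b)\in\Phi}$ is a limit of distributions of
$((\phi,f')\circ T^aV^b)_{(a,b)\in\Phi}$, where $V$ is a power of $T$ and $f'$ is
defined on $\Omega$.

For fixed data, (A) is an open condition. It is satisfied by the cyclic
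permutations of dyadic intervals of high rank, and these are dense \cite{Ha}.

For (B) we argue as in Lemma \ref{genact}, with $\phi$ ranging over a countable
dense family. It suffices to show that an open condition on the distribution, if
met in an extension of $T$, is met by some $T_1$ arbitrarily near $T$, a power
$V$ of $T_1$, and some $f'$. Identify $\tilde\Omega$ with $\Omega$ so that
$\phi$, together with finitely many given sets and their $T$-images, is matched
with its lift. Then $\tilde T$ lies in a given neighbourhood of $T$. By the
Rokhlin lemma, the conjugates of any free $\Z^2$-action are dense among all
$\Z^2$-actions \cite{FW}. Take for the free action two rationally independent
rotations of the circle. The second is a limit of powers of the first, so pairs
$(T_1,T_1^j)$ approximate $(\tilde T,S)$. This proves (B).

Now let $T$ and $T'$ both satisfy (A) and (B), and take $\Gamma=\Gamma'=\Z$. Let
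$\mathcal L_k$ consist of the pairs that are $(k,2^{-k})$-linked through the
measure algebra of a measure-preserving $\Z^2$-action on a standard space, the
embeddings being induced by factor maps. The product action shows that
$\mathcal L_0\neq\emptyset$.

Let $(\mu,\mu')\in\mathcal L_k$, and let $\delta>0$ be small. By (A), choose $n$,
$f$ and $C_s\subset\Z/n\Z$ such that $d(x_s,f^{-1}C_s)<\delta$ for $s\leq k+1$
and (\ref{cyc}) holds with $J=\{-ue_j\colon j\leq k+1\}$. Apply (B) for $T'$ to
the linking action, with $S$ the lift of $T$. We obtain a power $V$ of $T'$ and a
function $f'$ that satisfy (\ref{cyc}) in place of $T$ and $f$. If $\delta$ is
smaller than the slack in the link, we can also arrange that a marking $\nu'$
with coordinates $(V^{ue_s},f'^{-1}C_s)$, $s\leq k+1$, is $(k,2^{-k})$-close to
$\mu'$.

Let $T\times\mathrm{id}$ and $\mathrm{id}\times T'$ act on $\Omega\times\Omega$.
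Represent residues by $0,\dots,n-1$, and put
\[\rho(\omega,\omega')=T^{f'(\omega')}\omega,\qquad
\rho'(\omega,\omega')=V^{f(\omega)}\omega',\qquad
g(\omega,\omega')=f(\omega)+f'(\omega').\]
Then $\rho$ is a factor map from $T\times\mathrm{id}$ to $T$, and $\rho'$ is a
factor map from $\mathrm{id}\times T'$ to $T'$. By (\ref{cyc}), each of
$f\circ\rho$ and $f'\circ\rho'$ equals $g$ off a set of measure $<\delta$. So
$\rho^{-1}x_s$ and $\rho'^{-1}f'^{-1}C_s$ are both within $2\delta$ of
$g^{-1}C_s$. For $a=ue_j$, $j\leq k+1$, the images of $g^{-1}C_s$ under
$T^a\times\mathrm{id}$ and $\mathrm{id}\times V^a$ are both within $\delta$ of
$g^{-1}(C_s+a)$. Hence $\mu$ and $\nu'$ are $(k+1,7\delta)$-linked through this
action, and $(\mu,\nu')\in\mathcal L_{k+1}$ for small $\delta$.

Lemma \ref{bf} now gives $\theta\in\Iso(X)$ conjugating
$\overline{\langle T\rangle}$ onto $\overline{\langle T'\rangle}$. The latter
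group then fixes $\theta(\emptyset)$. So the automorphism
$B\mapsto\theta(B)\mathbin\triangle\theta(\emptyset)$ effects the same
conjugation. \qed

\end{document}
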